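\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,framed}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\cw}{cw}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}

\title{Ball Halving: A Short Proof of the Logarithmic\\
Approximation for Cutwidth and Pathwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Anand's theorem that \textsc{Cutwidth} and
\textsc{Pathwidth} have deterministic $O(\log n)$-approximations. The
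algorithm is ordinary divide and conquer, except that progress is measured
by the volume of the heaviest ball of a suitable radius. Cutting
$O(\mathrm{OPT})$ edges reduces this quantity by a constant factor in every
piece. We obtain the following.
\begin{enumerate}[leftmargin=*]
\item One rounding lemma and one polynomial-size LP that handle both
\textsc{Cutwidth} and \textsc{Pathwidth}.
\item From the same lemma, Anand's $O(\log n)$-approximations for
\textsc{Treedepth}, \textsc{Minimum Storage} and \textsc{Minimum Register
Sufficiency}.
\item By a variant of the argument, a short proof of Anand's flow-expander
decomposition with overhead $O(\log n\log\log n)$.
\end{enumerate}
\end{abstract}

\section{Introduction}

The standard way to lay out a graph is to find a balanced cut and recurse on
both sides. With optimal cuts, this gives an $O(\log n)$-approximation for
\textsc{Cutwidth}: there are $O(\log n)$ levels, and each adds at most
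$\mathrm{OPT}$ to the width. With approximate cuts, the ratio becomes
$O(\log^2n)$ by the work of Leighton and Rao~\cite{LR99}, and
$O(\log^{3/2}n)$ by semidefinite programming~\cite{ARV09}. The same holds for
\textsc{Pathwidth}~\cite{BGHK95,FHL08}.

Later improvements build on an idea of Seymour~\cite{Sey95,ENRS00}: a cut may
be expensive if the piece it produces is small. Bansal, Katzelnick and
Schwartz~\cite{BKS24} made such a tradeoff work for min-max layouts and
reached the ratio $\log^{1+o(1)}n$. Anand~\cite{Ana26} then obtained
$O(\log n)$, which remains the best known ratio (see~\cite{Bon26}). Both
proofs construct an \emph{ordered} partition in which the boundary of every
prefix is bounded by a logarithm that depends on the last piece of the prefix.
These logarithms then telescope along the recursion.

This suggests a question. \emph{Can we keep the plain analysis, in which there
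are $O(\log n)$ levels and each cuts $O(\mathrm{OPT})$ edges, without knowing
how to approximate balanced cuts within a constant?}

\paragraph{Our contribution.}
We show that we can. A step of our recursion may leave one piece almost as
large as the instance, provided that the balls in this piece have become half
as heavy. We call this step \emph{Ball Halving}. The theorems below are due to
Anand, apart from the appearance of treewidth in
Theorem~\ref{thm:td}; our contribution is the proofs.

\subsection{Cutwidth and pathwidth}
The cutwidth $\cw(G)$ is the least $k$ such that, in some ordering of the
vertices, at most $k$ edges leave each prefix. The pathwidth $\pw(G)$ is the
least width of a path decomposition (Section~\ref{sec:prelim}). The main
theorem is the following.

\begin{theorem}[Cutwidth and pathwidth; {\cite[Theorem 1.1]{Ana26}}]
\label{thm:main}
For an undirected graph $G$ on $n$ vertices, an ordering of cutwidth
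$O(\log n)\cw(G)$ and a path decomposition of width $O(\log n)\pw(G)$ can be
found in deterministic polynomial time.
\end{theorem}

\subsection{Treedepth and directed layouts}
An elimination forest of $G$ is a rooted forest on $V(G)$ in which every edge
of $G$ joins a vertex to one of its ancestors. Its height is the largest
number of vertices on a root-to-leaf path, and the least possible height is
the treedepth $\td(G)$. It is standard that the treewidth satisfies
$\tw(G)+1\le\td(G)$.

\begin{theorem}[Treedepth]\label{thm:td}
An elimination forest of height $O(\log n)(\tw(G)+1)$, and hence of height
$O(\log n)\td(G)$, can be found in deterministic polynomial time.
\end{theorem}
The height bound in~\cite{Ana26} has pathwidth in place of treewidth. The
difference comes from our use of a weaker LP.

The directed problems ask for a topological ordering of a DAG that minimizes
the largest cost of a prefix. \textsc{Minimum Storage} counts the arcs that
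leave the prefix, and \textsc{Minimum Register Sufficiency} counts their
distinct tails.

\begin{theorem}[Directed layouts]\label{thm:dir}
Both directed problems can be approximated within $O(\log n)$ in deterministic
polynomial time.
\end{theorem}

\subsection{Flow-expander decomposition}
Call $G$ a $\phi$-flow expander if it routes, with congestion at most
$1/\phi$, every multicommodity demand in which the total demand at each vertex
is at most its degree. The next bound of~\cite{Ana26} improved on Bansal,
Jambulapati and Saranurak~\cite{BJS26}.

\begin{theorem}[Flow-expander decomposition]\label{thm:exp}
For a graph $G$ on $n$ vertices and a rational $\phi>0$, one can delete
$O(\phi|E(G)|\log n\log\log n)$ edges in polynomial time so that all remaining
components are $\phi$-flow expanders.
\end{theorem}

\section{Technical Overview}

\subsection{A different measure of progress}
Let $C$ be a large constant times $\mathrm{OPT}$. Given edge lengths, the
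volume of a set is its number of vertices plus the length of its edges. Call
$X$ \emph{$K$-spread} if every ball of radius $(\Vol(X)+K)/C$ in $X$ has
volume at most $K$. A fractional balanced cut makes $X$ $0.9|X|$-spread. We
recurse on $K$.

To pass from $K$ to $K/2$, we repeatedly remove a ball of volume more than
$K/2$ \emph{and of smallest radius}, until the rest is $K/2$-spread. Suppose
this takes $m$ steps. Each step lowers the radius in the definition by at
least $K/(2C)$. So the last ball, and therefore every ball, has room to grow
by $mK/(2C)$ while keeping volume at most $K$. Averaged over this range, each
ball has at most $2C/m$ boundary edges. We can thus cut out all $m$ balls with
$2C$ edges, whatever $m$ is. Each ball has at most $K$ vertices, so a new
fractional balanced cut makes it spread with parameter at most $0.9K$. The
rest keeps its old lengths.

\subsection{Relation to Global Carving}
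The closest earlier argument is Anand's Global Carving~\cite{Ana26}. We take
from it the idea of paying for a loss of radius with the volume of removed
balls. Global Carving treats the whole vertex set in one pass, heaviest ball
first, with a separate window of radii for each ball. It charges each cut to
the rise of a logarithmic potential, deduces a bound on every prefix (a
\emph{weak local partition}), and telescopes logarithms of LP values along the
recursion. The construction is then repeated with vertex separators for
\textsc{Pathwidth}.

Our proof differs in three ways. Taking the smallest radius first lets all
balls share one window. Stopping after one halving and recursing on $K$
removes the potential, the prefix bound and the telescoping, and the pieces
may be placed in any order. Working with hypergraphs removes the second
construction.

The other ingredients are standard. Ball volumes and averaging over a radius
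come from region growing~\cite{LR99,GVY96}. Our LP is a version of the usual
relaxation of balanced cut (cf.~\cite{ENRS99}), and solving it again on the
pieces follows~\cite{BKS24}. Selecting balls by increasing radius is familiar
from facility location~\cite{MP03}.

\subsection{Organization}
Theorem~\ref{thm:main} is proved in Sections~\ref{sec:prelim},
\ref{sec:cw} and~\ref{sec:pw}. The only outside fact used there is that linear
programs can be solved in polynomial time. Sections~\ref{sec:td},
\ref{sec:dir} and~\ref{sec:exp} prove the other three theorems.

\section{Preliminaries}\label{sec:prelim}
Graphs are finite and simple. A \emph{path decomposition} of a graph is a
sequence of vertex sets, called bags, such that each vertex occupies a
nonempty interval of bags and each edge lies in some bag. Its width is the
largest size of a bag minus one.

A \emph{hypergraph} $H=(V,E)$ has a multiset $E$ of nonempty subsets of $V$,
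which we still call edges. Let $\delta_H(S)$ consist of the edges that meet
both $S$ and $V\setminus S$. The hypergraph $H[X]$ has vertex set $X$ and
keeps the edges \emph{contained} in $X$. The \emph{width} of an ordering of
$V$ is the maximum of $|\delta_H(P)|$ over its prefixes $P$, and $\cw(H)$ is
the least width of an ordering.

A set $S\subseteq X$ is \emph{balanced} in $X$ if $|X|/3\le|S|\le2|X|/3$. Let
$\sep(H)$ be the least integer $k\ge1$ such that every $X\subseteq V$ with
$|X|\ge2$ has a balanced subset $S$ with $|\delta_{H[X]}(S)|\le k$. Taking for
$S$ the first $\lfloor|X|/2\rfloor$ vertices of $X$ in an optimal ordering
shows that
\begin{equation}\label{eq:sep}
\sep(H)\le\max\{1,\cw(H)\}.
\end{equation}

A \emph{length system} on $X$ consists of nonnegative rationals $d(u,v)$ for
$u,v\in X$ and $\ell_e$ for edges $e\subseteq X$, such that
\begin{equation}\label{eq:length}
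d(u,u)=0,\qquad |d(u,v)-d(u,v')|\le\ell_e
\qquad(u\in X,\ e\subseteq X,\ v,v'\in e).
\end{equation}
We need neither symmetry nor the triangle inequality. For $u\in U\subseteq X$
and $r\ge0$, define the ball $B^U(u,r)=\{v\in U:d(u,v)\le r\}$.

\begin{lemma}[Averaging]\label{lem:avg}
For $u\in U\subseteq X$ and $0\le r<\rho\le\infty$, the integral
$\int_r^\rho|\delta_{H[U]}(B^U(u,s))|\,ds$ is at most the total length of the
edges of $H[U]$ that meet $B^U(u,\rho)$.
\end{lemma}
\begin{proof}
An edge $e$ is counted at radius $s$ exactly when
$\min_{v\in e}d(u,v)\le s<\max_{v\in e}d(u,v)$. This interval has length at
most $\ell_e$, and it meets $[r,\rho]$ only if $e$ meets $B^U(u,\rho)$.
\end{proof}

\section{An \texorpdfstring{$O(\log n)$}{O(log n)}-Approximation for Cutwidth}
\label{sec:cw}

\begin{theorem}\label{thm:hyper}
For a hypergraph $H$ on $n\ge2$ vertices, an ordering of width at most
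$240\sep(H)\log_{10/9}n$ can be found in deterministic polynomial time.
\end{theorem}
By \eqref{eq:sep}, this implies the cutwidth statement of
Theorem~\ref{thm:main}. (If $\cw(G)=0$, then $G$ has no edges and every
ordering is optimal.)

\subsection{Spread sets}
Fix $C>0$ and a length system on $X$. For $u\in U\subseteq X$, define
\[
\Vol(U)=|U|+\sum_{e\subseteq U}\ell_e,
\qquad
\Vol_u^U(r)=\Vol(U)-\Vol\bigl(U\setminus B^U(u,r)\bigr).
\]
Thus $\Vol_u^U(r)$ is the number of vertices in the ball plus the total length
of the edges of $H[U]$ that meet it. It is nondecreasing in both $r$ and $U$.

\begin{definition}[Spread set]
For $K>0$, a set $U\subseteq X$ is \emph{$K$-spread} if
\[
\Vol_u^U\Bigl(\frac{\Vol(U)+K}{C}\Bigr)\le K\qquad\text{for every }u\in U.
\]
\end{definition}
By monotonicity, every subset of a $K$-spread set is $K$-spread. The empty set
is $K$-spread for all $K$. A nonempty $K$-spread set has $K\ge1$, since a ball
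contains its center.

Spread sets are supplied by the following linear program in $(d,\ell)$, which
has polynomial size:
\begin{equation}\label{eq:lp}
\begin{gathered}
(d,\ell)\text{ is a length system on }X,\qquad d\le1,\qquad
\sum_{e\subseteq X}\ell_e\le k,\\
\sum_{v\in X}d(u,v)\ge\frac{|X|}3\quad\text{for every }u\in X.
\end{gathered}
\end{equation}

\begin{lemma}[Fresh lengths]\label{lem:fresh}
Let $q=|X|\ge2$, $k\ge1$ and $C=120k$. If $k\ge\sep(H)$, then \eqref{eq:lp} is
feasible. Any feasible solution, multiplied by $q/(10k)$, makes $X$
$0.9q$-spread.
\end{lemma}
\begin{proof}
For feasibility, take a balanced $S$ with $|\delta_{H[X]}(S)|\le k$. Let $d$ be
the indicator of the pairs separated by $S$, and let $\ell$ be the indicator
of $\delta_{H[X]}(S)$.

Now take any feasible solution and any $u\in X$. If $t$ vertices have
$d(u,v)>1/6$, then $q/3\le t+(q-t)/6$, so $t\ge q/5$. After scaling, the ball
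of radius $q/(60k)$ around $u$ therefore has at most $0.8q$ vertices. The
total length is at most $0.1q$, so this ball has volume at most $0.9q$.
Finally, $(\Vol(X)+0.9q)/C\le2q/C=q/(60k)$.
\end{proof}

\subsection{The halving algorithm}

\begin{framed}
\noindent\textbf{Algorithm 1} (Ball Halving)\\[2pt]
\textbf{Input:} a set $X$ with a length system that makes it $K$-spread.\\
\textbf{Output:} a partition $X_0,X_1,\ldots,X_m$ of $X$, possibly with empty
parts.
\begin{enumerate}[label=\arabic*:,leftmargin=2.2em,itemsep=1pt]
\item Set $\rho\leftarrow(\Vol(X)+K)/C$, $U_1\leftarrow X$ and $m\leftarrow0$.
\item \textbf{while} $U_{m+1}$ is not $K/2$-spread \textbf{do}
\item \quad $m\leftarrow m+1$. Choose $u_m\in U_m$ and $r_m\ge0$ with
$\Vol_{u_m}^{U_m}(r_m)>K/2$ and $r_m$ minimum.
\item \quad $U_{m+1}\leftarrow U_m\setminus B^{U_m}(u_m,r_m)$.
\item If $m=0$, \textbf{return} $X_0=X$.
\item Choose $s\in[r_m,\rho]$ minimizing
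$\sum_{i=1}^m|\delta_{H[X]}(B^X(u_i,s))|$.
\item Put each vertex in $X_i$ for the first $i$ such that $B^X(u_i,s)$
contains it, and in $X_0$ if there is no such $i$.
\textbf{return} $X_0,\ldots,X_m$.
\end{enumerate}
\end{framed}

\noindent The minimum in Line~3 is over all centers and radii. A candidate
exists because $U_m$ is not $K/2$-spread. Balls change only at the radii
$d(u,v)$, so only these values need to be tried in Lines~3 and~6. Each
iteration removes its center, so the running time is polynomial.

\subsection{Analysis}

\begin{lemma}[Halving]\label{lem:halve}
For every $C>0$, the output of Algorithm~1 satisfies:
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item at most $2C$ edges of $H[X]$ meet more than one part;
\item $X_0$ is $K/2$-spread;
\item $|X_i|\le K$ for every $i\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
This is clear if $m=0$, so let $m\ge1$. Each iteration removes volume more
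than $K/2$, so $\Vol(U_m)\le\Vol(X)-(m-1)K/2$. Since $U_m$ is not
$K/2$-spread and $r_m$ is minimum,
\begin{equation}\label{eq:room}
r_m\le\frac{\Vol(U_m)+K/2}{C}\le\rho-\frac{mK}{2C}.
\end{equation}

(i) Since $X$ is $K$-spread, $\Vol_{u_i}^X(\rho)\le K$ for every $i$. By
Lemma~\ref{lem:avg} and \eqref{eq:room}, the average over $s\in[r_m,\rho]$ of
the sum in Line~6 is at most $mK/(\rho-r_m)\le2C$. An edge that meets two
parts is counted in this sum, because it is not contained in the first ball
$B^X(u_i,s)$ that it meets.

(ii) By monotonicity, $(u_m,r_m)$ was a candidate in every iteration, so
$r_i\le r_m\le s$ for all $i$. Hence $X_0$ is a subset of $U_{m+1}$, which is
$K/2$-spread.

(iii) We have $|X_i|\le|B^X(u_i,\rho)|\le\Vol_{u_i}^X(\rho)\le K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Run the following recursion for $k=1,2,\ldots$, with $C=120k$, until some run
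meets no infeasible LP. By Lemma~\ref{lem:fresh}, this happens for some
$k\le\sep(H)\le\max\{1,|E|\}$.

Start by making $V$ $0.9n$-spread with Lemma~\ref{lem:fresh}. On a $K$-spread
set $X$, run Algorithm~1 and recurse on every part with at least two vertices:
\begin{itemize}[itemsep=1pt]
\item $X_0$ keeps its length system and gets the parameter $K/2$;
\item each other $X_i$ gets a new length system from Lemma~\ref{lem:fresh}, and
the parameter $0.9|X_i|\le0.9K$.
\end{itemize}
Then concatenate the orderings of the parts in any order.

Give the root depth $1$. A call at depth $t$ has $1\le K\le0.9^tn$, so the
depth is at most $\log_{10/9}n$. The sets at each depth are disjoint, so there
are $O(n\log n)$ calls. Every length system is a restriction of a scaled
solution of \eqref{eq:lp}, so each call takes polynomial time.

Let $P$ be a prefix of the final ordering, with last vertex $v$, and let
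$e\in\delta_H(P)$. Consider the deepest call whose set $X$ contains $e$. There
$e$ meets more than one part. The set $X$ is an interval of the ordering that
meets both $P$ and its complement, so $v\in X$. At most $\log_{10/9}n$ calls
contain $v$, and each accounts for at most $2C$ edges by
Lemma~\ref{lem:halve}(i). Hence $|\delta_H(P)|\le240k\log_{10/9}n$.
\end{proof}

\section{Pathwidth and Treedepth}
An isolated vertex can be given its own bag or its own tree, and graphs with
at most one edge are trivial. So assume that $G$ has no isolated vertices and
at least two edges. Let $G^*$ be the dual hypergraph. Its vertex set is
$E(G)$, and for each $v\in V(G)$ it has the edge $E_v=\{f\in E(G):v\in f\}$.
It has fewer than $n^2$ vertices.

\subsection{Path decompositions}\label{sec:pw}
The number $\cw(G^*)$ is known as the \emph{linear-width} of $G$
(see~\cite{Thi00}). Its relation to pathwidth is well known; we include the
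proof.

\begin{lemma}\label{lem:dual}
We have $\cw(G^*)\le\pw(G)+1$. An ordering of $G^*$ of width $w$ yields, in
polynomial time, a path decomposition of $G$ of width at most $w+1$.
\end{lemma}
\begin{proof}
Take an optimal path decomposition, assign each edge of $G$ to a bag
containing it, and sort the edges by their bags. Suppose that $E_v$ crosses
the prefix ending at $f$. Then $v$ lies in a bag no later than that of $f$,
and in a bag no earlier. So $v$ is one of the at most $\pw(G)+1$ vertices in
the bag of $f$.

Conversely, let $f_1,f_2,\ldots$ be an ordering of width $w$. Put $v$ in the
bag $Y_j$ if $v\in f_a$ and $v\in f_b$ for some $a\le j\le b$. Each vertex
occupies a nonempty interval of bags, and $f_j\subseteq Y_j$. If
$v\in Y_j\setminus f_j$, then $E_v$ crosses the prefix ending at $f_j$. Hence
$|Y_j|\le w+2$.
\end{proof}

\begin{proof}[Proof of the pathwidth statement in Theorem~\ref{thm:main}]
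Apply Theorem~\ref{thm:hyper} to $G^*$. By \eqref{eq:sep} and
Lemma~\ref{lem:dual}, we get a path decomposition of width
$O(\log n)(\pw(G)+1)+1$. This is $O(\log n)\pw(G)$, since $\pw(G)\ge1$.
\end{proof}

This completes the proof of the main theorem.

\subsection{Elimination forests}\label{sec:td}
We use the fact that branchwidth is at most treewidth plus one~\cite{RS91}.
That is, there is a tree $T$ of maximum degree at most three, with leaf set
$E(G)$, such that the leaves on one side of any edge of $T$ form a set $S$
with $|\delta_{G^*}(S)|\le\tw(G)+1$.

\begin{proof}[Proof of Theorem~\ref{thm:td}]
We first show that $\sep(G^*)\le\tw(G)+1$. Let $X\subseteq E(G)$ with
$|X|\ge2$. It suffices to find an edge of $T$ with at least $|X|/3$ elements
of $X$ on each side. If there is none, orient every edge of $T$ toward the
side with more than $2|X|/3$ elements of $X$, and take a sink. It is not a
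leaf, since $2|X|/3>1$. So its at most three branches cover $X$, and each has
fewer than $|X|/3$ elements of $X$, a contradiction.

Now take the recursion tree from the proof of Theorem~\ref{thm:hyper} on
$G^*$, with the singleton parts added as leaves. Place each $v\in V(G)$ at the
deepest node whose set contains $E_v$. An internal node receives at most
$2C\le240(\tw(G)+1)$ vertices, and a leaf receives at most two. For every edge
$f=uv$, both $u$ and $v$ are placed on the path from the root to $\{f\}$.
Replace each node by a chain of its vertices, skipping empty nodes. The result
is an elimination forest of height $O(\log n)(\tw(G)+1)$.
\end{proof}

\section{Directed Layouts}\label{sec:dir}
Both directed problems ask for an ordering of minimum width of a hypergraph
$H$ on $V(G)$, among the linear extensions of the reachability order $\prec$.
For \textsc{Minimum Storage}, the edges of $H$ are the arcs. For
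\textsc{Minimum Register Sufficiency}, each vertex $v$ gives one edge,
consisting of $v$ and its out-neighbors. Since $v$ comes first in this edge,
the edge crosses a prefix exactly when an arc with tail $v$ does. Let
$\mathrm{OPT}$ be the optimum. We may assume that $G$ has an arc, so
$\mathrm{OPT}\ge1$.

Call a length system \emph{monotone} if each function $d(u,\cdot)$ is either
nondecreasing or nonincreasing along $\prec$. Every ball is then a down-set or
an up-set. These are the source and sink balls of~\cite{Ana26}, and we use the
two-ended placement from that paper.

\begin{lemma}[Fresh monotone lengths]\label{lem:mono}
Let $q=|X|\ge2$, $k\ge1$ and $C=576k$. In polynomial time we can either
conclude that $k<\mathrm{OPT}$, or find a monotone length system that makes
$X$ $\frac{23}{24}q$-spread.
\end{lemma}
\begin{proof}
Use linear programming to look for length systems $(d^+,\ell)$ and
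$(d^-,\ell)$ on $X$, with $d^\pm\le1$ and $\sum_e\ell_e\le k$, such that for
every $u$ the function $d^+(u,\cdot)$ is nondecreasing, $d^-(u,\cdot)$ is
nonincreasing, and $\sum_v(d^+(u,v)+d^-(u,v))\ge q/3$. These exist if
$k\ge\mathrm{OPT}$. Indeed, let $S$ be the first $\lfloor q/2\rfloor$ vertices
of $X$ in an optimal ordering, let $\ell$ be the indicator of
$\delta_{H[X]}(S)$, and let $d^+(u,v)=d^-(v,u)$ be the indicator of
$u\in S$, $v\notin S$.

Given a solution, let $d(u,\cdot)$ be one of $d^\pm(u,\cdot)$ whose sum is at
least $q/6$. At least $q/12$ of its values exceed $1/12$. Multiply $(d,\ell)$
by $q/(24k)$. Every ball of radius $q/(288k)$ now has volume at most
$\frac{11}{12}q+\frac1{24}q=\frac{23}{24}q$, and
$(\Vol(X)+\frac{23}{24}q)/C\le2q/C=q/(288k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dir}]
Run the recursion of Theorem~\ref{thm:hyper} with $C=576k$ and
Lemma~\ref{lem:mono} in place of Lemma~\ref{lem:fresh}. Restriction preserves
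monotonicity. In each call, a part $X_i$ with $i\ge1$ is the intersection of a
ball with $X\setminus(X_1\cup\cdots\cup X_{i-1})$, so it is a down-set or an
up-set of that set. For $i=1,\ldots,m$, give $X_i$ the first free positions if
it is a down-set, and the last free positions otherwise. Put $X_0$ in the
middle. By induction, the result is a linear extension. The width analysis
allowed any order of the parts, so the width is at most
$2C\log_{24/23}n=O(\log n)\,\mathrm{OPT}$.
\end{proof}

\section{Flow-Expander Decomposition}\label{sec:exp}
Write $\vol(S)=\sum_{v\in S}\deg(v)$, and read $\log\log n$ as at least $1$. As
in~\cite{Ana26}, the decomposition follows from a statement about one cut.

\begin{theorem}[Fine-grained flow-cut gap; {\cite[Theorem 1.5]{Ana26}}]
\label{thm:gap}
Let $G=(V,E)$ be connected, with $M=\vol(V)>0$. In polynomial time we can
either certify that $G$ is a $\phi$-flow expander, or find $S$ with
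$0<\vol(S)\le M/2$ and
\[
|\delta_G(S)|\le O(\phi\log\log n)\,\vol(S)\log_2\frac{M}{\vol(S)}.
\]
\end{theorem}
The flow LP, the case of a heavy ball and the final averaging over pieces
follow~\cite{LR99,BJS26,Ana26}. The new part is the carving. Repeated halving
along a fixed schedule of radii, in the spirit of~\cite{Sey95}, replaces the
stable annuli, pointers and keys of Anand's Greedy Seymour Carving.

\begin{proof}
\emph{The lengths.} Let $p(v)=\deg(v)/M$ and $\Pi(x,y)=Mp(x)p(y)$. Test by
linear programming whether the demand $\Pi$ on unordered pairs can be routed
with congestion $1/(2\phi)$. If so, $G$ is a $\phi$-flow expander. Indeed,
given a demand bounded by the degrees, send a $p(z)$ fraction of each
commodity through each vertex $z$. A pair $x,z$ must then exchange at most
$\deg(x)p(z)+\deg(z)p(x)=2\Pi(x,z)$ units.

Otherwise, the dual LP gives lengths $\ell\ge0$ with $\sum_e\ell_e\le1$ whose
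shortest-path metric $d$ satisfies
$\sum_{\{x,y\}}\Pi(x,y)d(x,y)>1/(2\phi)$. Put $R=1/(4\phi M)$. Since
$d(x,y)\le d(u,x)+d(u,y)$, every vertex $u$ has $\sum_vp(v)d(u,v)>2R$.

\emph{A heavy ball.} Suppose that $p(B^V(u,R))>1/2$ for some $u$, and let
$S_r=V\setminus B^V(u,r)$. By Lemma~\ref{lem:avg},
\[
\int_R^\infty p(S_r)\,dr\ge\sum_vp(v)\bigl(d(u,v)-R\bigr)>R
\ge R\int_R^\infty|\delta_G(S_r)|\,dr.
\]
So some $r\ge R$ has $|\delta_G(S_r)|<p(S_r)/R=4\phi\vol(S_r)$. Here
$0<p(S_r)<1/2$, and we output $S_r$.

\emph{The carving.} Now assume that $p(B^V(u,R))\le1/2$ for every $u$. Let
$\mu(v)=p(v)+\sum_{e\ni v}\ell_e$, so that $\mu(V)\le3$ and $\mu(v)\ge1/M$.
Set
\[
J=\lceil\log_2(4M)\rceil,\quad h=\sum_{j=1}^J\frac1j=O(\log\log n),\quad
K_j=\frac3{2^j},\quad \rho_0=R,\quad \rho_j=\rho_{j-1}-\frac R{jh}.
\]
Note that $\rho_J=0$. Start with $U=V$ and run phases $j=1,\ldots,J$. In phase
$j$, while some $u\in U$ has $\mu(B^U(u,\rho_j))>K_j$, choose
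$s\in[\rho_j,\rho_{j-1}]$ so that the piece $X=B^U(u,s)$ has the smallest
boundary in $G[U]$. Remove $X$ from $U$, and write $j(X)=j$.

Throughout phase $j$, every $u\in U$ has $\mu(B^U(u,\rho_{j-1}))\le K_{j-1}$.
This follows from the end of the previous phase, or from $\mu(V)\le3$ if
$j=1$. Lemma~\ref{lem:avg} and $K_{j-1}=2K_j<2\mu(X)$ therefore give
\[
|\delta_{G[U]}(X)|\le\frac{K_{j-1}}{\rho_{j-1}-\rho_j}
\le\frac{2jh}R\,\mu(X).
\]
Since $K_J<1/M$, no vertex survives the last phase, so the pieces partition
$V$. An edge between two pieces is counted in the last display for the earlier
piece, whose phase is no larger than that of the other. Hence
\[
\sum_X\frac{|\delta_G(X)|}{j(X)}\le2\cdot\frac{2h}R\,\mu(V)
\le48\phi h\sum_X\vol(X).
\]
Output a piece $X$ with $|\delta_G(X)|\le48\phi h\,j(X)\vol(X)$. It has
$0<p(X)\le1/2$ and $p(X)\le K_{j(X)-1}$. Thus
$j(X)\le\log_2(6/p(X))\le4\log_2(M/\vol(X))$, as required.

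Each search for a radius examines at most $n$ distinct balls, and each piece
contains its center, so the running time is polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Apply Theorem~\ref{thm:gap} to each component with an edge, using its own
degrees. If it returns a set $S$, delete the boundary of $S$ and recurse on
both sides. This happens fewer than $n$ times.

Let $c=O(\phi\log\log n)$ bound the coefficient in Theorem~\ref{thm:gap}. We
show by induction that a graph of total degree $M$ loses at most $cM\log_2M$
edges, where $0\log_20=0$. This bound is nondecreasing and superadditive on
the nonnegative integers, so we may assume that the graph is connected. If it
is cut along a set with $\vol(S)=a$, then it loses at most
\[
ca\log_2\frac Ma+ca\log_2a+c(M-a)\log_2(M-a)\le cM\log_2M
\]
edges. For the input graph, $M=2|E(G)|\le n^2$.
\end{proof}

\section{Conclusion and Open Problems}
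The $O(\log n)$ bounds for all five layout problems follow from
Lemma~\ref{lem:halve} and the usual analysis of recursive bisection. We have
not improved these ratios, and the two questions raised in~\cite{Ana26} are
not settled here. Can semidefinite programming give an
$o(\log n)$-approximation for \textsc{Cutwidth}? Is the factor $\log\log n$ in
Theorem~\ref{thm:gap} necessary? In our proof it enters only through the
harmonic sum $h$.

\end{document}
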